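\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Sh}{\mathrm{Sh}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{proposition}

\title{An application of hyperplane sections to the Zilber-Pink conjecture}
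\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2017, Daw and Ren showed that, granted the Ax-Schanuel property for Shimura varieties, the Zilber-Pink conjecture follows from its zero-dimensional case: if every subvariety has finitely many optimal points, then every subvariety has finitely many optimal subvarieties. We give a one-page proof of their theorem. A very general hyperplane turns distinct optimal subvarieties of positive dimension into distinct optimal subvarieties of the hyperplane section, and one concludes by induction on the dimension. The proof needs no Ax-Schanuel hypothesis, no o-minimality, and no weakly special subvarieties, and it never leaves the given Shimura variety.
\end{abstract}

\tableofcontents

\section{Introduction}

Analogues of Ax's theorem \cite{Ax} on the exponential function have become the standard means of controlling unlikely intersections of positive dimension. One of their uses is to reduce the Zilber-Pink conjecture to a statement about points. The aim of this article is to show that, over the complex numbers, elementary dimension theory is enough for this reduction.

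The conjecture goes back to Zilber \cite{Zilber}, to Bombieri, Masser, and Zannier \cite{BMZ}, and to Pink, whose version for pure Shimura varieties reads as follows.

\begin{conjecture}[cf. \cite{Pink2}, Conjecture 1.3]\label{pink}
If $V$ is a Hodge generic subvariety of a Shimura variety, then the points of $V$ lying on special subvarieties of codimension greater than $\dim V$ are not Zariski dense in $V$.
\end{conjecture}

Habegger and Pila \cite{HP} recast Zilber's version as the assertion that each subvariety has only finitely many {\bf optimal} subvarieties (see Definition \ref{defopt}). This assertion implies Conjecture \ref{pink}, and it is the form with which we work. Building on their treatment of abelian varieties and products of modular curves, Daw and Ren proved that, in any Shimura variety, it suffices to know the finiteness of optimal {\bf points} (\cite{DR}, Theorem 8.3). They assumed the weak hyperbolic Ax-Schanuel conjecture, which is now a theorem of Mok, Pila, and Tsimerman \cite{MPT}.

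The proof of Daw and Ren has three stages. First, an analysis of Mumford-Tate groups yields the defect condition, and hence that optimal subvarieties are weakly optimal. Next, Ax-Schanuel and the definability of the uniformization map are used to place the weakly optimal subvarieties in finitely many families (\cite{DR}, Proposition 6.3), a result now called geometric Zilber-Pink. Lastly, each family is contracted by a morphism to an auxiliary Shimura variety, where its optimal members are related to optimal points.

Geometric Zilber-Pink has since been reproved, made effective, and generalized by Binyamini and Daw \cite{BiD}, Baldi, Klingler, and Ullmo \cite{BKU}, and Baldi and Urbanik \cite{BU}. The later treatments of the reduction that we know all depend on it. Barroero and Dill (\cite{BD}, Section 11) obtain the reduction in any distinguished category satisfying their axiom (A5), which is an abstract form of geometric Zilber-Pink. Klingler and Tayou (\cite{KT}, Section 3) derive an analogue for variations of mixed Hodge structures from \cite{BKU} and \cite{BU}. See also Section 6.2 of the survey \cite{Daw}. Very recently, proofs of the Zilber-Pink conjecture itself have been announced (see the introduction of \cite{DO}); we have not examined them and make no use of them.

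Our main result (Theorem \ref{main}) is the theorem of Daw and Ren with the Ax-Schanuel hypothesis removed. Moreover, to treat $V$, we need the finiteness of optimal points only for subvarieties of $V$ itself. All three stages above are replaced by one observation (Proposition \ref{slice}). The special subvarieties cut out only countably many subvarieties of $V$, so some complex hyperplane $H$ is in general position with respect to all of them and their pairwise intersections. Cutting with $H$ then preserves optimality and keeps distinct optimal subvarieties distinct. As in \cite{DR}, both the hypothesis and the conclusion concern complex subvarieties; we discuss the role of the ground field in Section \ref{fields}.

Cutting with generic hyperplanes is, of course, a classical device. Close in spirit to our use of it is that of Kirby (\cite{Kirby}, Section 2), who, following Zilber, lowers the dimension of a variety while preserving the countably many inequalities that define rotundity. Cutting with special subvarieties has been used to compare the conjectures of Pink and Zilber (see \cite{Zannier}, p.~34, and \cite{BD}, Section 12). The opposite operation to ours, which spreads a transcendental subvariety out to one of larger dimension and smaller defect, appears in \cite{BD}, Section 10, and in \cite{KT}. We are not aware of an earlier proof of the reduction by hyperplane sections.

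\paragraph{Conventions}
\begin{itemize}
\item Varieties are over $\CC$ unless we say otherwise, and points are complex points.
\item Subvarieties are {\bf closed} and {\bf irreducible}, and in particular non-empty.
\item A {\bf component} is an irreducible component.
\end{itemize}

\paragraph{Index of notations}
\begin{itemize}
\item $\langle W\rangle$: the special closure of $W$ (Section \ref{special}).
\item $\delta(W)$: the defect of $W$ (Definition \ref{defopt}).
\item $\Opt(V)$, $\Opt_0(V)$: the optimal subvarieties and optimal points of $V$ (Definition \ref{defopt}).
\item $\cC(V)$: the components of the intersections of $V$ with special subvarieties (Definition \ref{defC}).
\end{itemize}

\section{Special subvarieties}\label{special}

Fix a Shimura datum $(G,\mathfrak{X})$, a compact open subgroup $K$ of $G(\AAA_f)$, and a connected component $S=\Gamma\backslash X$ of the Shimura variety $\Sh_K(G,\mathfrak{X})$. Here $X$ is a connected component of $\mathfrak{X}$ and $\Gamma$ is a congruence subgroup. The {\bf special subvarieties} of $S$ are the images of those connected components of $\mathfrak{X}_M$ that lie in $X$, as $(M,\mathfrak{X}_M)$ runs through the Shimura subdata of $(G,\mathfrak{X})$.

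We need only three standard facts.
\begin{itemize}
\item[(S1)] The variety $S$ is quasi-projective \cite{BB}. We fix a locally closed embedding $S\subseteq\PP^N$, with $N\geq 1$.
\item[(S2)] Every subvariety $W$ of $S$ lies in a smallest special subvariety, its {\bf special closure} $\langle W\rangle$ (\cite{Pink1}, Remark 4.9).
\item[(S3)] The set of special subvarieties of $S$ is countable.
\end{itemize}
For (S3), recall that $G$ has countably many $\QQ$-subgroups $M$, that each of them occurs in finitely many subdata (\cite{UY}, Lemma 3.7), and that each $\mathfrak{X}_M$ has finitely many connected components.

\section{The Zilber-Pink conjecture}

In this section, we recall the formulation of Habegger and Pila and record one consequence of the definitions.

\begin{definition}\label{defopt}
The {\bf defect} of a subvariety $W$ of $S$ is the integer
\begin{align*}
\delta(W):=\dim\langle W\rangle-\dim W.
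\end{align*}
Given subvarieties $W\subseteq V$ of $S$, we say that $W$ is {\bf optimal} in $V$ if the only subvariety $Y$ with $W\subseteq Y\subseteq V$ and $\delta(Y)\leq\delta(W)$ is $W$ itself. We write $\Opt(V)$ for the set of such $W$, and $\Opt_0(V)$ for the set of those that are points.
\end{definition}

\begin{conjecture}[Zilber-Pink; cf. \cite{HP}, Conjecture 2.6]\label{zp}
For every subvariety $V$ of $S$, the set $\Opt(V)$ is finite.
\end{conjecture}

\begin{definition}\label{defC}
For a subvariety $V$ of $S$, we write $\cC(V)$ for the set of all components of the intersections $V\cap T$, where $T$ runs through the special subvarieties of $S$.
\end{definition}

The set $\cC(V)$ contains $V$ and, by (S3), it is countable.

\begin{lemma}\label{enlarge}
Every subvariety $Y$ of $V$ is contained in some $Z\in\cC(V)$ such that either $Z=Y$ or $\delta(Z)<\delta(Y)$. In particular, $\Opt(V)\subseteq\cC(V)$.
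\end{lemma}

\begin{proof}
Take for $Z$ a component of $V\cap\langle Y\rangle$ containing $Y$. From $Y\subseteq Z\subseteq\langle Y\rangle$ we get $\langle Z\rangle=\langle Y\rangle$, and so $\delta(Y)-\delta(Z)=\dim Z-\dim Y$. This is positive unless $Z=Y$. If $Y$ is optimal in $V$, it follows that $Y=Z\in\cC(V)$.
\end{proof}

\section{Hyperplane sections}

In this section, we show that optimality is inherited by a suitably chosen hyperplane section. The following lemma provides the hyperplane.

\begin{lemma}\label{hyperplane}
For any countable set $\cD$ of subvarieties of $S$, there is a hyperplane $H$ of $\PP^N$ such that, for every $D\in\cD$,
\begin{enumerate}
\item[(1)] $D$ is not contained in $H$, and
\item[(2)] if $\dim D\geq 1$, then $D\cap H$ is non-empty and of pure dimension $\dim D-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $D\in\cD$, let $\overline{D}$ be its closure in $\PP^N$ and let $\partial D:=\overline{D}\setminus D$, a proper closed subset of $\overline{D}$. Mark one point on each $D$ and one on each component of each $\partial D$. The hyperplane
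\begin{align}\label{Ht}
x_0+tx_1+\cdots+t^Nx_N=0
\end{align}
passes through a given point for at most $N$ values of $t\in\CC$. Since $\CC$ is uncountable, one such hyperplane $H$ avoids all of the marked points. This gives (1).

Suppose that $d:=\dim D\geq 1$. A projective variety of dimension $d$ meets a hyperplane not containing it in a non-empty set of pure dimension $d-1$ (\cite{Hartshorne}, Chapter I, Theorem 7.2). This applies to $\overline{D}\cap H$. As $\dim\partial D\leq d-1$, a component of $\overline{D}\cap H$ lying in $\partial D$ would be a component of $\partial D$ contained in $H$, and there are none. Hence, $D\cap H$ is open and dense in $\overline{D}\cap H$, which gives (2).
\end{proof}

\begin{proposition}\label{slice}
For every subvariety $V$ of $S$ of positive dimension, there exist a hyperplane $H$ not containing $V$ and an injective map
\begin{align*}
\Opt(V)\setminus\Opt_0(V)\longrightarrow\Opt(V_1)\cup\cdots\cup\Opt(V_r),
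\end{align*}
where $V_1,\ldots,V_r$ are the components of $V\cap H$.
\end{proposition}

\begin{proof}
Let $\cD$ be the countable set of all components of the intersections $Z_1\cap Z_2$, with $Z_1,Z_2\in\cC(V)$, and choose $H$ as in Lemma \ref{hyperplane}. Taking $Z_1=Z_2$ shows that $\cC(V)\subseteq\cD$. Thus, no member of $\cC(V)$ lies in $H$ and, in particular, $V$ does not.

Each $W\in\Opt(V)$ of positive dimension belongs to $\cC(V)$, by Lemma \ref{enlarge}. We may therefore choose a component $W'$ of $W\cap H$, and it has dimension $\dim W-1$. We will show that $W\mapsto W'$ is the required map.

We claim that, for every $Z\in\cC(V)$,
\begin{align}\label{key}
W'\subseteq Z\implies W\subseteq Z.
\end{align}
Indeed, let $D$ be a component of $W\cap Z$ containing $W'$. Then $D\in\cD$, so $D$ does not lie in $H$, whereas $W'$ does. Hence, $W'\subsetneq D\subseteq W$. Since $W'$ has codimension one in $W$, this forces $D=W$, and the claim follows.

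The map is injective: if $W_1'=W_2'$, then (\ref{key}) gives $W_1\subseteq W_2$ and $W_2\subseteq W_1$.

It remains to show that $W'$ is optimal in a component $V_i$ containing it. Let $Y$ be a subvariety with $W'\subseteq Y\subseteq V_i$ and $\delta(Y)\leq\delta(W')$, and let $Z\in\cC(V)$ be the subvariety containing $Y$ given by Lemma \ref{enlarge}. Since $Y$ lies in $H$ and $Z$ does not, we have $Z\neq Y$. Therefore,
\begin{align*}
\delta(Z)\leq\delta(Y)-1\leq\delta(W')-1\leq\delta(W),
\end{align*}
where the last inequality holds because $\langle W'\rangle\subseteq\langle W\rangle$ and $\dim W'=\dim W-1$. By (\ref{key}), we have $W\subseteq Z\subseteq V$, so the optimality of $W$ in $V$ gives $Z=W$. Consequently,
\begin{align*}
W'\subseteq Y\subseteq W\cap H
\end{align*}
and, as $W'$ is a component of $W\cap H$, we obtain $Y=W'$.
\end{proof}

\section{Main result: Reduction to point counting}

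We now deduce Conjecture \ref{zp} from its zero-dimensional case, which is the following statement.

\begin{conjecture}[cf. \cite{DR}, Conjecture 8.2]\label{points}
For every subvariety $U$ of $S$, the set $\Opt_0(U)$ is finite.
\end{conjecture}

\begin{theorem}[cf. \cite{DR}, Theorem 8.3]\label{main}
Suppose that $V$ is a subvariety of $S$ such that $\Opt_0(U)$ is finite for every subvariety $U$ of $V$. Then $V$ has only finitely many optimal subvarieties.

In particular, Conjecture \ref{points} for $S$ implies Conjecture \ref{zp} for $S$.
\end{theorem}

\begin{proof}
We argue by induction on $\dim V$. If $V$ is a point, then $\Opt(V)=\{V\}$. Otherwise, let $V_1,\ldots,V_r$ be as in Proposition \ref{slice}. These are proper subvarieties of $V$, so they have smaller dimension and inherit the hypothesis. Hence, each $\Opt(V_i)$ is finite, and
\[
\#\Opt(V)\leq\#\Opt_0(V)+\sum_{i=1}^r\#\Opt(V_i)<\infty.\qedhere
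\]
\end{proof}

\begin{remark}
Only (S1), (S2), and (S3) have been used. Theorem \ref{main} therefore holds, with the same proof, for connected mixed Shimura varieties and for complex semiabelian varieties, where the special subvarieties are the torsion cosets.
\end{remark}

\section{A brief note on fields of definition}\label{fields}

The hyperplane in Proposition \ref{slice} can be written down. Suppose that $S\subseteq\PP^N$, its special subvarieties, and $V$ are defined over a countable algebraically closed subfield $k$ of $\CC$. Then the marked points in Lemma \ref{hyperplane} can be taken in $\PP^N(k)$, and (\ref{Ht}) serves for every $t\in\CC\setminus k$.

Thus, even when $V$ is defined over $\Qbar$, we apply Conjecture \ref{points} to subvarieties defined over finitely generated transcendental extensions. This is the generality in which Daw and Ren work: their Conjecture 8.2 concerns all complex subvarieties, and the large Galois orbits conjecture with which they approach it (\cite{DR}, Conjecture 11.1) is posed over finitely generated fields.

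There is a variant of the reduction in which hypothesis and conclusion are both restricted to subvarieties defined over $\Qbar$. It can be obtained from geometric Zilber-Pink (see \cite{BD}, Section 11), and we do not reprove it. In fact, it does not follow from (S1), (S2), and (S3) alone, as the next example shows.

\begin{remark}
Work over $\Qbar$, let $V$ be a plane in $\AAA^3$, and enumerate the curves in $V$ as $C_1,C_2,\ldots$. Choose recursively a curve $W_i\subseteq V$ disjoint from $C_1,\ldots,C_i$ and from $W_1,\ldots,W_{i-1}$. For instance, take a component of $\{f=1\}$, where $f$ is a non-zero polynomial function on $V$ vanishing on all of these curves. Declare $\AAA^3$ and the $W_i$ to be the special subvarieties. Then (S1), (S2), and (S3) hold, and every $W_i$ is optimal in $V$, because $\delta(W_i)=0$ and $\delta(V)=1$.

Nevertheless, $\Opt_0(U)$ is finite for every subvariety $U$ of $\AAA^3$ defined over $\Qbar$, by Lemma \ref{enlarge}. If $U$ contains $V$, then no member of $\cC(U)$ is a point. Otherwise, $U\cap V$ is covered by finitely many of the $C_j$, so $U$ meets only finitely many of the $W_i$, and $\cC(U)$ is finite.
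\end{remark}

\begin{thebibliography}{99}

\bibitem{Ax}
J.~Ax.
\newblock On Schanuel's conjectures.
\newblock {\em Ann. of Math. (2)}, 93:252--268, 1971.

\bibitem{BB}
W.~L. Baily, Jr. and A.~Borel.
\newblock Compactification of arithmetic quotients of bounded symmetric domains.
\newblock {\em Ann. of Math. (2)}, 84:442--528, 1966.

\bibitem{BKU}
G.~Baldi, B.~Klingler, and E.~Ullmo.
\newblock On the distribution of the Hodge locus.
\newblock {\em Invent. Math.}, 235:441--487, 2024.

\bibitem{BU}
G.~Baldi and D.~Urbanik.
\newblock Effective atypical intersections and applications to orbit closures.
\newblock arXiv:2406.16628.

\bibitem{BD}
F.~Barroero and G.~A. Dill.
\newblock Distinguished categories and the Zilber-Pink conjecture.
\newblock {\em Amer. J. Math.}, 147(3):715--778, 2025.

\bibitem{BiD}
G.~Binyamini and C.~Daw.
\newblock Effective computations for weakly optimal subvarieties.
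\newblock {\em J. Eur. Math. Soc.}, 27:2155--2186, 2025.

\bibitem{BMZ}
E.~Bombieri, D.~Masser, and U.~Zannier.
\newblock Anomalous subvarieties---structure theorems and applications.
\newblock {\em Int. Math. Res. Not. IMRN}, (19):Art. ID rnm057, 2007.

\bibitem{Daw}
C.~Daw.
\newblock Unlikely intersections in Shimura varieties and beyond: a survey.
\newblock arXiv:2506.02900.

\bibitem{DR}
C.~Daw and J.~Ren.
\newblock Applications of the hyperbolic Ax-Schanuel conjecture.
\newblock {\em Compos. Math.}, 154(9):1843--1888, 2018. arXiv:1703.08967.

\bibitem{DO}
G.~A. Dill and N.~Ottolini.
\newblock On the Zilber-Pink conjecture for complex semiabelian varieties.
\newblock arXiv:2612.22379.

\bibitem{HP}
P.~Habegger and J.~Pila.
\newblock O-minimality and certain atypical intersections.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 49(4):813--858, 2016.

\bibitem{Hartshorne}
R.~Hartshorne.
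\newblock {\em Algebraic geometry}, volume 52 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, 1977.

\bibitem{Kirby}
J.~Kirby.
\newblock The theory of the exponential differential equations of semiabelian varieties.
\newblock {\em Selecta Math. (N.S.)}, 15(3):445--486, 2009.

\bibitem{KT}
B.~Klingler and S.~Tayou.
\newblock The Zilber-Pink conjecture for varieties not defined over $\Qbar$.
\newblock arXiv:2504.00865.

\bibitem{MPT}
N.~Mok, J.~Pila, and J.~Tsimerman.
\newblock Ax-Schanuel for Shimura varieties.
\newblock {\em Ann. of Math. (2)}, 189(3):945--978, 2019.

\bibitem{Pink1}
R.~Pink.
\newblock A combination of the conjectures of Mordell-Lang and Andr\'e-Oort.
\newblock In {\em Geometric methods in algebra and number theory}, volume 235 of {\em Progr. Math.}, pages 251--282. Birkh\"auser, 2005.

\bibitem{Pink2}
R.~Pink.
\newblock A common generalization of the conjectures of Andr\'e-Oort, Manin-Mumford, and Mordell-Lang.
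\newblock Preprint, 2005.

\bibitem{UY}
E.~Ullmo and A.~Yafaev.
\newblock Galois orbits and equidistribution of special subvarieties: towards the Andr\'e-Oort conjecture.
\newblock {\em Ann. of Math. (2)}, 180:823--865, 2014.

\bibitem{Zannier}
U.~Zannier.
\newblock {\em Some problems of unlikely intersections in arithmetic and geometry}, volume 181 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, 2012.

\bibitem{Zilber}
B.~Zilber.
\newblock Exponential sums equations and the Schanuel conjecture.
\newblock {\em J. London Math. Soc. (2)}, 65(1):27--44, 2002.

\end{thebibliography}

\end{document}
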